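\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\GT}{\mathbb{GT}}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\Dim}{{\rm Dim}_q}

\begin{document}

\title{Frozen rows and the boundary of the $q$--Gelfand--Tsetlin graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gorin proved that the $q$--central measures on paths in the Gelfand--Tsetlin graph form a simplex,
whose extreme points are indexed by non-decreasing sequences of integers and have multiplicative
generating functions. We give a short elementary proof of the whole theorem. The classification
follows from one inequality: given any row of a random path, any earlier row takes its lowest
possible value with probability bounded below by a constant depending only on $q$. The
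multiplicativity follows from the symmetry of the generating functions, as in de Finetti's theorem.
Neither the Martin boundary nor the asymptotics of symmetric polynomials is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preface}

The extreme characters of $U(\infty)$, first studied by Voiculescu \cite{Vo}, correspond to the
extreme central measures on paths in the Gelfand--Tsetlin graph, see \cite{VK}, \cite{OO}. In
\cite{G} Gorin deformed this problem by weighting each path with $q^{\rm volume}$, and found all
extreme measures of the deformed model. His proof, like the later ones, determines the possible
limits of the measures attached to vertices of growing level.

Here we argue directly on the space of paths. The last coordinates of the rows of a path decrease,
so they have limits. We show that for each value of these limits there is exactly one
$q$--central measure. Finiteness of the limits, existence of the measure and its uniqueness all come
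from the same inequality, Proposition \ref{prop_frozen}. The generating function is then the
expectation of a product of random factors. By symmetry these factors can be moved to infinity
along the path, where they converge to a deterministic function.

\subsection{Statement of the main result}

We keep the notation of \cite{G} and fix $0<q<1$. Let $\GT_N$ be the set of \emph{signatures}
$\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\mathbb Z^N$, let $\GT_N^+$ consist of those with
$\lambda_N\ge0$, and put $|\lambda|=\sum\lambda_i$. For $\mu\in\GT_{N-1}$ and $\lambda\in\GT_N$ the
relation $\mu\prec\lambda$ means that $\lambda_i\ge\mu_i\ge\lambda_{i+1}$ for all $i<N$. Denote by
$\T$ the space of infinite paths $\tau=(\tau(1)\prec\tau(2)\prec\cdots)$, $\tau(n)\in\GT_n$, and by
$\T_N$ the countable set of paths of length $N$. We call $\tau(n)$ the $n$th \emph{row} of $\tau$.
A path $\phi\in\T_N$ has the \emph{weight}
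$$
 w(\phi)=q^{|\phi(1)|+\dots+|\phi(N-1)|}
$$
and defines the cylinder $C_\phi\subset\T$ of all its infinite continuations. The cylinders
generate the $\sigma$--algebra on $\T$.

A probability measure $P$ on $\T$ is \emph{$q$--central} if the ratio $P(C_\phi)/w(\phi)$ depends
only on the last row of $\phi$. Such measures form a convex set $\Omega_q$. We write $P_N$ for the
law of $\tau(N)$ under $P$.

For $\lambda\in\GT_N^+$ the \emph{$q$--interpolation Schur polynomial} is the symmetric polynomial
\begin{equation}
\label{eq_def_s}
 s^*_\lambda(x_1,\dots,x_N;q)=
 \frac{\det\Bigl[\prod_{r=1}^{\lambda_j+N-j}(x_i-q^{r-N})\Bigr]_{i,j=1}^N}{\prod_{i<j}(x_i-x_j)} .
\end{equation}
When $P_N$ is supported on $\GT_N^+$, its generating function is
$$
 \mathcal S^*(x_1,\dots,x_N;P_N)=\sum_{\lambda\in\GT_N^+}P_N(\lambda)\,
 \frac{s^*_\lambda(q^{N-1}x_1,\dots,q^{N-1}x_N;q^{-1})}{s^*_\lambda(0,\dots,0;q^{-1})}.
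$$
Let $\mathcal N\subset\mathbb Z^\infty$ be the set of sequences $\nu=(\nu_1\le\nu_2\le\cdots)$, with
the product Borel structure. The shift $A_\ell$ adds $\ell\in\mathbb Z$ to every coordinate of a
signature, of a path, or of an element of $\mathcal N$.

\begin{theorem}[{Gorin \cite[Theorem 1.1 and Proposition 1.2]{G}}]
\label{th_main}
\leavevmode
\begin{enumerate}
\item For every $\nu\in\mathcal N$ there is exactly one $q$--central measure $\E^\nu$ under which,
almost surely, $\tau(N)_{N+1-j}\to\nu_j$ as $N\to\infty$ for all $j$. The map $\nu\mapsto\E^\nu$ is
a bijection from $\mathcal N$ onto the set of extreme points of $\Omega_q$.
\item If $\nu_1\ge0$, then for all $N$ and all $x_1,\dots,x_N\in\mathbb C$
$$
 \mathcal S^*(x_1,\dots,x_N;\E^\nu_N)=\prod_{n=1}^N H^\nu(x_n),\qquad
 H^\nu(t)=\frac{\prod_{i\ge0}(1-q^it)}{\prod_{j\ge1}(1-q^{\nu_j+j-1}t)},
$$
and the series on the left converges absolutely.
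\item The shift $A_\ell$ takes $\E^\nu$ to $\E^{A_\ell(\nu)}$. In particular, $\E^\nu$ is the image
of $\E^{(0,\nu_2-\nu_1,\nu_3-\nu_1,\dots)}$ under $A_{\nu_1}$.
\item Every $P\in\Omega_q$ equals $\int_{\mathcal N}\E^\nu\,Q(d\nu)$ for a unique probability
measure $Q$ on $\mathcal N$.
\end{enumerate}
\end{theorem}

Apart from textbook measure theory, the only result that we use without proof is the classical
product formula \eqref{eq_dim} for $s_\lambda(1,q,\dots,q^{N-1})$.

\subsection{Earlier proofs and related ideas}

The proof in \cite{G} combines Okounkov's binomial formula, an equicontinuity estimate for
normalized Schur polynomials and a transform between two kinds of generating functions. The limits
involved were later computed from contour integrals by Petrov \cite{P} and by Gorin and Panova
\cite{GP}. Further proofs of the classification cover more general graphs. Gorin and Olshanski
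\cite{GO} and Olshanski \cite{O1} treat the extended Gelfand--Tsetlin graph, the former by estimates
and the latter by exact formulas for the transition kernels. Cuenca \cite{C} and Olshanski \cite{O2}
treat Macdonald weights. In \cite{O2} the boundary kernels are characterized by moment identities.

To our knowledge, all existing proofs follow the ergodic method. One first finds the Martin
boundary, then invokes the general theorems on integral representation and on approximation of
extreme points, and finally checks that the limits found are extreme. The proof below has none of
these steps, and it never has to recover a measure from its moments or from its generating function.
On the other hand, the papers above contain results that we do not reprove, such as the description
of the Martin boundary.

The ingredients of our argument have precedents. The case $k=1$ of Proposition \ref{prop_frozen} is
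\cite[Proposition 5.3]{G}; see also \cite[Section 4]{O1}. A bound for the $k$th row of $\E^\nu$,
with a constant depending on $k$, is mentioned in \cite[Section 5.4]{G}. What we add is that the
constant can be taken independent of $k$, and that this fact alone yields the classification.
Deducing uniqueness from a uniform lower bound is Doeblin's idea, and it is familiar for
one-dimensional Gibbs measures \cite[Section 8.3]{Ge}. Frozen rows play the role that regeneration
points play for random permutations, see \cite{BR}, \cite{PT}.

Proposition \ref{prop_tableau} is the tableau formula for factorial Schur polynomials
\cite[6th Variation]{M2}, and we include its standard proof. Moving variables to infinity is a
classical way to prove de Finetti's theorem. In \cite{OO} and \cite{A} that theorem is used in the
opposite direction, to pass from multiplicativity to extremality.

\subsection*{Organization of the paper}

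Section \ref{sec_setup} establishes the inequality. Section \ref{sec_boundary} derives parts 1, 3
and 4 of Theorem \ref{th_main} from it, and Section \ref{sec_gen} proves part 2. The verification of
the tableau formula is postponed to Section \ref{sec_proofs}.

\section{Combinatorial setup}
\label{sec_setup}

\subsection{Conditioning}

For $\lambda\in\GT_N$ let $\Dim(\lambda)$ be the total weight of the finitely many paths ending at
$\lambda$, and let $P^\lambda$ be the probability measure $w(\cdot)/\Dim(\lambda)$ on these paths.
Thus $P$ is $q$--central if and only if, given $\tau(N)=\lambda$, the first $N$ rows have law
$P^\lambda$.

For $\phi\in\T_k$, $k\le N$, we write $P^\lambda(\phi)$ for the probability that the path begins
with $\phi$. The weight of such a path is $w(\phi)$ times a function of the rows $k,\dots,N$.
Therefore $P^\lambda(\phi)/w(\phi)$ depends only on $\phi(k)$. Equivalently, under $P^\lambda$ and
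given $\tau(k)=\mu$, the first $k$ rows have law $P^\mu$.

A \emph{tail event} is an event measurable with respect to $(\tau(n))_{n>N}$ for every $N$.

\begin{lemma}
\label{lem_tail}
Let $P\in\Omega_q$, let $B$ be a tail event, and let $\phi,\psi\in\T_N$ have the same last row. Then
\begin{equation}
\label{eq_tail}
 P(C_\phi\cap B)/w(\phi)=P(C_\psi\cap B)/w(\psi).
\end{equation}
In particular, $P(\,\cdot\mid B)$ is $q$--central whenever $P(B)>0$.
\end{lemma}

\begin{proof}
For an event $B$ that prescribes the rows $N+1,\dots,M$, the identity is $q$--centrality at level
$M$. Both sides are finite measures in $B$, so they agree on the $\sigma$--algebra generated by
$(\tau(n))_{n>N}$.
\end{proof}

\subsection{Frozen rows}

Interlacing implies that, along any path,
\begin{equation}
\label{eq_monotone}
 \text{the $j$th coordinate from the end, }\tau(N)_{N+1-j},\text{ is non-increasing in }N.
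\end{equation}
For $\lambda\in\GT_N$ and $k\le N$ put $\lambda^{[k]}=(\lambda_{N-k+1},\dots,\lambda_N)$. By
\eqref{eq_monotone}, this is the lowest value that the $k$th row of a path ending at $\lambda$ can
take. We call the row \emph{frozen} if it takes this value.

We need the formula
\begin{equation}
\label{eq_dim}
 \Dim(\lambda)=q^{n(\lambda)}\prod_{1\le i<j\le N}\frac{1-q^{\lambda_i-\lambda_j+j-i}}{1-q^{j-i}},
 \qquad n(\lambda)=\sum_i(i-1)\lambda_i .
\end{equation}
For $\lambda\in\GT_N^+$ both sides equal $s_\lambda(q^{N-1},\dots,q,1)$: the left side is its sum
over tableaux, and the right side is its expression as a ratio of two Vandermonde determinants, see
\cite[Chapter I, (5.12) and Section 3, Example 1]{M1}. The general case follows because $A_\ell$
multiplies both sides by $q^{\ell N(N-1)/2}$.

\begin{proposition}
\label{prop_frozen}
Put $c=\prod_{d\ge1}(1-q^d)^d>0$. For all $k\le N$ and $\lambda\in\GT_N$,
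$$
 P^\lambda\bigl(\tau(k)=\lambda^{[k]}\bigr)\ge c .
$$
Consequently, $P\bigl(\tau(k)=\tau(N)^{[k]}\bigr)\ge c$ for every $P\in\Omega_q$.
\end{proposition}

\begin{proof}
The case $k=N$ is trivial. Otherwise write $\lambda=(\alpha,\beta)$ with $\alpha\in\GT_{N-k}$ and
$\beta=\lambda^{[k]}$. If $\tau(k)=\beta$, then by \eqref{eq_monotone} all later rows end with
$\beta$. So $\tau(k+r)=(\sigma(r),\beta)$ for a path $\sigma\in\T_{N-k}$ ending at $\alpha$.
Conversely, any path $\phi$ ending at $\beta$ and any path $\sigma$ ending at $\alpha$ combine in
this way into a path ending at $\lambda$, since all coordinates of $\sigma$ are at least
$\alpha_{N-k}\ge\beta_1$. The combined path has weight $w(\phi)w(\sigma)q^{(N-k)|\beta|}$. Using
\eqref{eq_dim} and $n(\lambda)=n(\alpha)+n(\beta)+(N-k)|\beta|$, we get
$$
 P^\lambda\bigl(\tau(k)=\beta\bigr)=\frac{q^{(N-k)|\beta|}\,\Dim(\alpha)\Dim(\beta)}{\Dim(\lambda)}
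 =\prod_{1\le i\le N-k<j\le N}\frac{1-q^{j-i}}{1-q^{\lambda_i-\lambda_j+j-i}} .
$$
The denominators lie in $(0,1)$, and at most $d$ of the pairs $(i,j)$ satisfy $j-i=d$. Hence the
product is at least $c$. The last assertion follows by conditioning on $\tau(N)$.
\end{proof}

\section{The boundary of the $q$--Gelfand--Tsetlin graph}
\label{sec_boundary}

By \eqref{eq_monotone}, every path has limits
$$
 L_j(\tau)=\lim_{N\to\infty}\tau(N)_{N+1-j}\in\mathbb Z\cup\{-\infty\},\qquad L_1\le L_2\le\cdots .
$$
Events defined in terms of $L=(L_1,L_2,\dots)$ are tail events. For $\nu\in\mathcal N$ let
$\Omega_q^\nu$ be the set of $q$--central measures under which $L=\nu$ almost surely, and put
$\nu^{[n]}=(\nu_n,\dots,\nu_1)\in\GT_n$.

\subsection{Measures with prescribed limits}

\begin{lemma}
\label{lem_finite}
Under any $P\in\Omega_q$ we have $L\in\mathcal N$ almost surely.
\end{lemma}

\begin{proof}
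Otherwise, conditioning on $\{L_1=-\infty\}$ gives a $q$--central measure under which
$\tau(N)_N\to-\infty$ almost surely. For this measure the probability of $\tau(1)=\tau(N)_N$ tends
to $0$, contrary to Proposition \ref{prop_frozen}.
\end{proof}

\begin{proposition}
\label{prop_unique}
For every $\nu\in\mathcal N$ the set $\Omega_q^\nu$ has exactly one element $\E^\nu$. Moreover,
$\E^\nu(C_\phi)=\lim_{n\to\infty}P^{\nu^{[n]}}(\phi)$ for every finite path $\phi$.
\end{proposition}

\begin{proof}
Write $P^{(n)}=P^{\nu^{[n]}}$. There are countably many finite paths, so we can choose a subsequence
along which $P^{(n)}(\phi)$ has a limit $E(\phi)$ for every $\phi$.

\smallskip
\emph{Step 1: $E$ is a $q$--central measure.} Let $\phi\in\T_k$ and $k\le n\le m$. By Proposition
\ref{prop_frozen},
$$
 P^{(m)}(\phi)\ge P^{(m)}\bigl(\tau(n)=\nu^{[n]}\bigr)\,P^{(n)}(\phi)\ge c\,P^{(n)}(\phi).
$$
Take the maximum over $n\in[k,m]$, sum over $\phi$, and let $m\to\infty$. This gives
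$$
 \sum_{\phi\in\T_k}\ \sup_{n\ge k}P^{(n)}(\phi)\le c^{-1}.
$$
By dominated convergence, the numbers $E(\phi)$ form consistent probability distributions on the sets
$\T_k$. By Kolmogorov's theorem they define a probability measure $E$ on $\T$. It is $q$--central,
because $P^{(n)}(\phi)/w(\phi)$ depends only on the last row of $\phi$.

\smallskip
\emph{Step 2: every $P\in\Omega_q^\nu$ satisfies $P\ge cE$.} Fix $n$. Almost surely
$\tau(N)^{[n]}=\nu^{[n]}$ for all large $N$, so Proposition \ref{prop_frozen} gives
$P(\tau(n)=\nu^{[n]})\ge c$. Hence $P(C_\phi)\ge c\,P^{(n)}(\phi)$ for every $\phi$ of length at most
$n$. In the limit we get $P\ge cE$ on cylinders, and therefore on all measurable sets.

\smallskip
\emph{Step 3: $E\in\Omega_q^\nu$.} Proposition \ref{prop_frozen} gives $E(\tau(k)=\nu^{[k]})\ge c$
for every $k$. So with $E$--probability at least $c$ we have $\tau(k)=\nu^{[k]}$ for infinitely many
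$k$, and this forces $L=\nu$. By Lemma \ref{lem_tail}, the measure $E(\,\cdot\mid L=\nu)$ belongs to
$\Omega_q^\nu$. By Step 2 it dominates $cE$, whence $E(L\ne\nu)=0$.

\smallskip
\emph{Step 4: uniqueness.} Let $P\in\Omega_q^\nu$, and let $a\le1$ be the largest number with
$P\ge aE$. If $a<1$, then $(P-aE)/(1-a)$ also belongs to $\Omega_q^\nu$. Step 2 then gives
$P\ge(a+c(1-a))E$, contrary to the choice of $a$. Thus $a=1$ and $P=E$.

\smallskip
The argument applies to every subsequential limit $E$, so the whole sequence converges.
\end{proof}

In particular, $\nu\mapsto\E^\nu(C_\phi)$ is a Borel function, being a pointwise limit of functions
of finitely many coordinates. So mixtures of the measures $\E^\nu$ are well defined, and they are
$q$--central.

\subsection{Proof of parts 1, 3 and 4 of Theorem \ref{th_main}}

Let $P\in\Omega_q$ and let $Q$ be the law of $L$. By Lemma \ref{lem_finite}, $Q$ is a probability
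measure on $\mathcal N$. As $\T$ is a Polish space, there are regular conditional distributions
$P(\,\cdot\mid L=\nu)$, and for $Q$--almost every $\nu$ they are concentrated on $\{L=\nu\}$.
Apply \eqref{eq_tail} to $B=\{L\in D\}$ for all Borel sets $D\subset\mathcal N$. For any two paths
$\phi,\psi$ with the same last row we find that
$$
 P(C_\phi\mid L=\nu)/w(\phi)=P(C_\psi\mid L=\nu)/w(\psi)\quad\text{for $Q$--almost every }\nu .
$$
There are countably many such pairs. Hence $P(\,\cdot\mid L=\nu)$ lies in
$\Omega_q^\nu=\{\E^\nu\}$ for $Q$--almost every $\nu$, and $P=\int\E^\nu\,Q(d\nu)$. In any
representation of this form the mixing measure must be the law of $L$, so it is unique. This proves
part 4.

We have shown that $Q\mapsto\int\E^\nu\,Q(d\nu)$ is an affine bijection from the probability measures
on $\mathcal N$ onto $\Omega_q$. The extreme points of the former set are the point masses, which
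together with Proposition \ref{prop_unique} gives part 1.

Finally, $A_\ell$ multiplies the weights of all paths of a given length by the same number, and
$L(A_\ell(\tau))=A_\ell(L(\tau))$. So it maps $\Omega_q^\nu$ to $\Omega_q^{A_\ell(\nu)}$, which is
part 3. \qed

\section{Generating functions of the extreme measures}
\label{sec_gen}

\subsection{The tableau formula}

For $\lambda\in\GT_N^+$ put $y_j(\lambda)=\lambda_{N+1-j}+j-1$, so that $0\le y_1<\dots<y_N$. In
these coordinates $\mu\prec\lambda$ reads
$$
 y_j(\lambda)\le y_j(\mu)<y_{j+1}(\lambda),\qquad 1\le j\le N-1 .
$$
Set $y_0(\mu)=-1$, and let $X(\lambda/\mu)\subset\mathbb Z_{\ge0}$ be the set of integers lying in
the disjoint open intervals $\bigl(y_j(\mu),\,y_{j+1}(\lambda)\bigr)$, $0\le j\le N-1$. For $N=1$ we
take $\mu$ to be the empty signature, which also serves as the row $0$ of every path. Define
$$
 W_{\lambda/\mu}(t)=\prod_{a\in X(\lambda/\mu)}(1-q^at).
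$$

\begin{proposition}
\label{prop_tableau}
For every $\lambda\in\GT_N^+$,
$$
 \frac{s^*_\lambda(q^{N-1}x_1,\dots,q^{N-1}x_N;q^{-1})}{s^*_\lambda(0,\dots,0;q^{-1})}
 =\sum_{\phi\in\T_N:\ \phi(N)=\lambda}P^\lambda(\phi)\prod_{n=1}^N W_{\phi(n)/\phi(n-1)}(x_n).
$$
\end{proposition}

The proof is in Section \ref{sec_proofs}.

\subsection{Proof of part 2 of Theorem \ref{th_main}}

Let $\nu_1\ge0$, and let $\mathbb E$ denote expectation under $\E^\nu$. Almost surely $L=\nu$, and
then all coordinates of $\tau$ are non-negative by \eqref{eq_monotone}. The random polynomials
$W_n=W_{\tau(n)/\tau(n-1)}$ satisfy
\begin{equation}
\label{eq_bound}
 W_n(0)=1,\qquad |W_n(t)|\le\prod_{a\ge0}(1+q^a|t|).
\end{equation}
By Proposition \ref{prop_tableau} and $q$--centrality, the series $\mathcal S^*$ converges absolutely
and
\begin{equation}
\label{eq_expect}
 \mathcal S^*(x_1,\dots,x_N;\E^\nu_N)=\mathbb E\bigl[W_1(x_1)\cdots W_N(x_N)\bigr].
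\end{equation}

The left side of \eqref{eq_expect} is symmetric in its variables. Use this at level $M+N$, for the
points $(x_1,\dots,x_N,0,\dots,0)$ and $(0,\dots,0,x_1,\dots,x_N)$. Since $W_n(0)=1$, we obtain
\begin{equation}
\label{eq_move}
 \mathbb E\bigl[W_1(x_1)\cdots W_N(x_N)\bigr]=\mathbb E\bigl[W_{M+1}(x_1)\cdots W_{M+N}(x_N)\bigr]
 \quad\text{for all }M .
\end{equation}

It remains to let $M\to\infty$. Put $z_j=\nu_j+j-1$ and
$X=\mathbb Z_{\ge0}\setminus\{z_1,z_2,\dots\}$, so that $H^\nu(t)=\prod_{a\in X}(1-q^at)$. Fix a path
with $L=\nu$ and an index $r$. For all large $n$,
$$
 y_j(\tau(n-1))=y_j(\tau(n))=z_j,\qquad 1\le j\le r,
$$
and then $X(\tau(n)/\tau(n-1))$ and $X$ have the same intersection with $[0,z_r]$. Since
$z_r\to\infty$ and $\sum_a q^a<\infty$, it follows that $W_n(t)\to H^\nu(t)$ for every
$t\in\mathbb C$. By \eqref{eq_bound} and dominated convergence, the right side of \eqref{eq_move}
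tends to $H^\nu(x_1)\cdots H^\nu(x_N)$. \qed

\medskip

{\bf Remark.} In \cite[Section 1.3]{G} Gorin asks for an explanation of the multiplicativity that
does not rely on the classification. The above argument provides one. It uses only that the measure
is $q$--central and that $L$ is almost surely a constant with non-negative coordinates. For an
extreme measure on paths with non-negative coordinates, the latter property is immediate from Lemma
\ref{lem_tail}.

\section{Proof of the tableau formula}
\label{sec_proofs}

Put $p_m(t)=\prod_{a=0}^{m-1}(1-q^at)$ and
$$
 D_\lambda(x_1,\dots,x_N)=\frac{\det\bigl[p_{y_j(\lambda)}(x_i)\bigr]_{i,j=1}^N}{\prod_{i<j}(x_i-x_j)} .
$$
The polynomial $\prod_{r=1}^m(q^{N-1}t-q^{N-r})$ is a nonzero multiple of $p_m(t)$. So, by
\eqref{eq_def_s}, $s^*_\lambda(q^{N-1}x_1,\dots,q^{N-1}x_N;q^{-1})$ is a nonzero multiple of
$D_\lambda$. We claim that for $N\ge2$
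\begin{equation}
\label{eq_branch}
 D_\lambda(x_1,\dots,x_N)=q^{\binom{N-1}2}\sum_{\mu\prec\lambda}q^{|\mu|}\,
 D_\mu(x_1,\dots,x_{N-1})\,W_{\lambda/\mu}(x_N).
\end{equation}
For $N=1$ we have $D_\lambda=p_{\lambda_1}=W_{\lambda/\varnothing}$. Iterating \eqref{eq_branch}
therefore shows that $D_\lambda$ is a nonzero multiple of
$\sum_\phi w(\phi)\prod_nW_{\phi(n)/\phi(n-1)}(x_n)$, summed over the paths ending at $\lambda$.
This sum equals $\Dim(\lambda)$ at the origin, and Proposition \ref{prop_tableau} follows.

To prove \eqref{eq_branch}, write $y_j=y_j(\lambda)$ and $u=x_N$. Both sides are polynomials, so we
may take $u$ generic. Factor $p_{y_j}(u)$ out of the $j$th column of the determinant, so that the
last row consists of ones. Replace each column except the first by its difference with the preceding
one, and expand along the last row. Since
$$
 \frac{p_{m+1}(t)}{p_{m+1}(u)}-\frac{p_m(t)}{p_m(u)}=(u-t)\,\frac{q^mp_m(t)}{p_{m+1}(u)},
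$$
the result is
$$
 \det\bigl[p_{y_j}(x_i)\bigr]_{i,j=1}^N=\prod_{i=1}^{N-1}(x_i-u)\prod_{j=1}^Np_{y_j}(u)\cdot
 \det\Biggl[\ \sum_{y_j\le m<y_{j+1}}\frac{q^mp_m(x_i)}{p_{m+1}(u)}\Biggr]_{i,j=1}^{N-1}.
$$
Expand the last determinant by linearity in its columns. The terms are indexed by
$m_j\in[y_j,y_{j+1})$, that is, by $m_j=y_j(\mu)$ with $\mu\prec\lambda$. For each of them
$$
 \sum_{j=1}^{N-1}m_j=|\mu|+\binom{N-1}2,\qquad
 p_{y_1}(u)\prod_{j=1}^{N-1}\frac{p_{y_{j+1}}(u)}{p_{m_j+1}(u)}=W_{\lambda/\mu}(u).
$$
Dividing by $\prod_{i<j}(x_i-x_j)$ gives \eqref{eq_branch}. \qed

\end{document}
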